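\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}
\usepackage[unicode]{hyperref}

\def\me{\mathsf{e}}
\def\mv{\mathsf{v}}
\def\mG{\mathsf{G}}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\real{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}
\def\mcA{\mathcal{A}}
\def\mcB{\mathcal{B}}
\def\mcD{\mathcal{D}}
\def\mcE{\mathcal{E}}
\def\mcM{\mathcal{M}}
\def\mcN{\mathcal{N}}
\def\mcS{\mathcal{S}}
\def\mcV{\mathcal{V}}
\def\mcW{\mathcal{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal noise growth on networks]{Optimal noise growth and moments for stochastic reaction-diffusion equations on networks}
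\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reaction-diffusion equations on the edges of a finite graph, driven by multiplicative space-time white noise and coupled by noisy dynamic Kirchhoff conditions. The reaction on the $j$th edge is a dissipative polynomial of degree $2k_j+1$. Kov\'acs and Sikolya showed that the space-time supremum of the solution inherits the $q$th moment of the initial value if $q>4$ and the noise coefficients grow at most linearly, and sublinearly when the degrees differ. For every $q>0$ we give conditions for this conclusion that are sufficient, and also necessary if the coefficients behave regularly at infinity. On the edges the optimal growth is $|u|+|u|^{1+k_j/2}/\sqrt{\log|u|}$. In the vertices no growth condition is needed for global existence, but each vertex has an explicit critical moment exponent. We also identify the tail exponent of the supremum.
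\end{abstract}

\maketitle

\section{Introduction}

Let $\mG$ be a finite connected graph without loops. Its vertices are $\mv_1,\dots,\mv_n$, and its edges $\me_1,\dots,\me_m$ are copies of $[0,1]$. Put $\phi_{ij}=1$ if $\me_j$ starts at $\mv_i$, $\phi_{ij}=-1$ if it ends there, and $\phi_{ij}=0$ otherwise, and let $\Gamma(\mv_i)=\{j:\phi_{ij}\ne0\}$. Our subject is the following system for $X=(u,r)$:
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
\dot u_j&=(c_ju_j')'+d_ju_j'-p_ju_j+f_j(t,x,u_j)+h_j(t,x,u_j)\,\dot w_j,\\
u_j(t,\mv_i)&=r_i(t),\qquad j\in\Gamma(\mv_i),\ t>0,\\
\dot r_i&=[Mr]_i+\sum_{j=1}^m\phi_{ij}\mu_jc_j(\mv_i)u_j'(t,\mv_i)+g_i(t,r_i)\,\dot\beta_i,\\
X(0)&=\xi .
\end{aligned}\right.
\end{equation}
The $w_j$ are cylindrical Wiener processes in $L^2(0,1;\mu_jdx)$, the $\beta_i$ are Brownian motions, and all are independent. Each $f_j$ is a polynomial in $u_j$ with leading term $-a_ju_j^{2k_j+1}$, $a_j>0$. The functions $g_i$ and $h_j$ are locally Lipschitz. These nonlinearities may be random, see Assumptions \ref{as:main}. We write $\|\cdot\|$ for the supremum norm on $\mG$ and $X_T^*=\sup_{t\le T}\|X(t)\|$, with $X_T^*=\infty$ if the solution explodes by time $T$.

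The main theorem of Kov\'acs and Sikolya \cite[Thms.~4.7 and 4.10]{KS21} states that \eqref{eq:sys} has a unique global mild solution, continuous on $\mG$ at positive times, and that
\begin{equation}\label{eq:P}\tag{$\mathrm{P}_q$}
\EE\|\xi\|^q<\infty\quad\Longrightarrow\quad\EE(X_T^*)^q<\infty .
\end{equation}
They assume that $q>4$ (or $q>2$ if all $h_j$ vanish), and that $g_i$ and $h_j$ grow at most with the exponent $(2\min_jk_j+1)/(2\max_jk_j+1)\le1$. We determine when \eqref{eq:P} is true.

Earlier work on networks treats additive noise \cite{BMZ08} or Lipschitz noise coefficients \cite{CP17}. The papers \cite{KS21AC,Si23} deal with static vertex conditions and, like \cite{KS21}, build on \cite{Ce03,KvN12} and allow at most linear growth. More is known about non-explosion on an interval or a circle. Without reaction term, the critical growth exponent of the noise is $3/2$ by Mueller \cite{Mu91,Mu98,Mu00}, and Salins \cite{Sa25} excluded explosion at this exponent. With a dissipative reaction of degree $2k+1\ge3$, Salins \cite{Sa22} excluded explosion for all exponents below $1+k/2$. These theorems give no moment bound of the form \eqref{eq:P}. Ju and Tong \cite{JT26} bound moments of the supremum norm for superlinear noise of trace class on a domain. We know of no earlier result on superlinear noise in the vertices.

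Our answer has two parts. The condition on the edges is
\begin{equation}\label{eq:E}\tag{E}
|h_j(t,x,\eta)|\le C\,\Psi_{k_j}(|\eta|),\quad j=1,\dots,m,\qquad
\Psi_k(s):=1+s+\frac{s^{1+k/2}}{\sqrt{\log(\mathrm e+s)}} .
\end{equation}
To describe the condition in the vertices, suppose for the moment that the $a_j$ are continuous functions of $x$ alone and that the limits below exist in $[0,\infty]$. Put
\[
K_i=\max_{j\in\Gamma(\mv_i)}k_j,\qquad
\sigma_i=\lim_{|\eta|\to\infty}\frac{|g_i(\eta)|}{|\eta|^{1+K_i/2}},\qquad
\kappa_i=\sum_{j\in\Gamma(\mv_i),\,k_j=K_i}\mu_j\sqrt{\frac{c_j(\mv_i)a_j(\mv_i)}{K_i+1}},
\]
and
\begin{equation}\label{eq:qstar}
q_i=1+\frac{2\kappa_i}{\sigma_i^2},\qquad q^*=\min_iq_i\in[1,\infty].
\end{equation}
If $K_i=0$, we set instead $q_i=\infty$ for $\sigma_i<\infty$ and $q_i=1$ for $\sigma_i=\infty$. Suppose also that each $|h_j|$ is eventually a nondecreasing function of $|\eta|$. Corollary \ref{cor:iff} then says that, for every $q>0$,
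\begin{center}
\emph{\eqref{eq:P} holds if and only if \eqref{eq:E} holds and $q<q^*$.}
\end{center}
For example, take $c_j=\mu_j=1$, $f_j(\eta)=\eta-\eta^3$, and
\[
g_i(\eta)=\sigma(1+\eta^2)^{3/4},\qquad h_j(\eta)=(1+\eta^2)^{3/4}\log^{-\alpha}(\mathrm e+\eta^2).
\]
Then \eqref{eq:P} holds exactly when $\alpha\ge\frac12$ and $q<1+\sqrt2\,D/\sigma^2$, where $D$ is the smallest degree of a vertex.

The sufficiency part, Theorem \ref{theo:suff}, needs no regularity at infinity. It gives global existence for arbitrary locally Lipschitz $g_i$. Under the growth conditions of \cite{KS21} it gives \eqref{eq:P} for all $q>0$. The necessity part is Theorem \ref{theo:nec}. Theorem \ref{theo:tail} shows, for nondegenerate vertex noise, that $\PP(X_T^*\ge L)=L^{-q^*+o(1)}$ even when $\xi$ is bounded. Theorem \ref{theo:ex} gives global existence beyond \eqref{eq:E}. It covers the growth $3/2$ of \cite{Sa25} and, with a small constant, the endpoint $1+k_j/2$ left out in \cite{Sa22}.

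Formula \eqref{eq:qstar} has the following explanation. There is no superlinear damping in the equation for $r_i$. However, a large value of $r_i$ creates a boundary layer of width $|r_i|^{-K_i}$ on the adjacent edges of highest degree, and the flux into this layer is close to $\kappa_i|r_i|^{K_i+1}$. The same flux underlies the critical constant of Chipot, Fila and Quittner \cite{CFQ91} for deterministic equations with a boundary source. We show that it survives the noise, so that a large positive $r_i$ behaves like the diffusion
\[
dy=-\kappa_iy^{K_i+1}dt+\sigma_iy^{1+K_i/2}d\beta,
\]
whose scale function is $y^{q_i}$. The logarithm in \eqref{eq:E} appears because a solution of height $\ell$ has polynomially many (in $\ell$) space-time cells in which to make a large excursion.

Several tools are borrowed. Stopping at geometric levels and controlling the mass by a martingale go back to \cite{Mu91,Mu98}, and the use of its quadratic variation to \cite{Sa25}. Local bounds obtained from the maximum principle and the damping are due to Moinat and Weber \cite{MW20}.

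Section \ref{sec:det} introduces the semigroup on the network, and Section \ref{sec:lin} contains two lemmas on linear stochastic equations. In Section \ref{sec:srd} we treat first the edges and then the vertices, and prove the main results in Subsection \ref{subsec:main}. Two technical proofs are given in the appendices.

\section{The diffusion semigroup on a network}\label{sec:det}

\subsection{Spaces and operators}

Throughout, $\mu_j>0$, $0<c_j\in C^1[0,1]$, $d_j\in\mathrm{Lip}[0,1]$, $p_j\in C[0,1]$, and $M$ is a real $n\times n$ matrix. We need no sign conditions on $p_j$ or $M$.

We view $\mG$ as a compact metric space. Let $\nu$ be the measure that equals $\mu_j\,dx$ on $\me_j$ and has a unit atom in each vertex. Put $\mcE_p=L^p(\mG,\nu)$, with norm $\|\cdot\|_p$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $\mcE_2$. As in \cite{KS21} we use
\[
\mcB=C(\mG)\ \subset\ \mcE^c=(C[0,1])^m\times\real^n\ \subset\ \mcE_\infty,
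\]
all with the norm $\|\cdot\|$. Let $\mcV$ and $\mcD$ consist of the functions in $\mcB$ that are of class $H^1$, respectively $H^2$, on every edge. The form
\[
\mathfrak a(v,\psi)=\sum_j\mu_j\int_0^1(c_jv_j'\psi_j'-d_jv_j'\psi_j)\,dx,\qquad v,\psi\in\mcV,
\]
is densely defined in $\mcE_2$ and continuous, and $\mathfrak a(v,v)+C\|v\|_2^2\ge C^{-1}\|v\|_{\mcV}^2$. Let $-\mcA$ be the associated operator. Integration by parts shows that $D(\mcA)=D(\mcA^*)=\mcD$ and
\begin{align}
(\mcA v)_j&=A_jv_j:=(c_jv_j')'+d_jv_j', &\mcA v(\mv_i)&=\sum_j\phi_{ij}\mu_j(c_jv_j')(\mv_i),\label{eq:A}\\
(\mcA^*\psi)_j&=(c_j\psi_j'-d_j\psi_j)', &\mcA^*\psi(\mv_i)&=\sum_j\phi_{ij}\mu_j(c_j\psi_j'-d_j\psi_j)(\mv_i).\label{eq:Astar}
\end{align}
The operator $\mcA$ generates an analytic semigroup $\mcS$ on $\mcE_2$, see \cite[Ch.~1]{Ou05}.

\subsection{Kernel bounds and a maximum principle}

\begin{prop}\label{prop:kernel}
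The map $t\mapsto\mcS(t)\in\mathcal L(\mcE_2,\mcB)$ is continuous on $(0,\infty)$. The operator $\mcS(t)$ has a continuous kernel $\pi_t\ge0$ with respect to $\nu$, and $\pi_t(x,\cdot)\in\mcD$. For $0<t\le1$ and $\delta>0$,
\begin{gather*}
\int\pi_t(x,y)\,\nu(dy)=1,\qquad\int\pi_t(x,y)\,\nu(dx)\le C,\qquad\pi_t(x,y)\le Ct^{-1/2},\\
\int_{\dist(x,y)>\delta}\pi_t(x,y)\,\nu(dy)\le C_\delta t .
\end{gather*}
In particular, $\mcS$ is contractive on $\mcE_\infty$ and strongly continuous on $\mcB$.
\end{prop}

\begin{proof}
See Appendix \ref{app:kernel}.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Q=[t_0,t_1]\times[x_0,x_1]\subset[0,\infty)\times[0,1]$. Suppose that $v\in C(Q)$ solves $(\partial_t-A_j)v=f$ in the sense of distributions inside $Q$, with $f$ bounded. If $v\le0$ on the parabolic boundary of $Q$ and $f\le0$ a.e.\ on $\{v>0\}$, then $v\le0$ on $Q$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth with support inside $Q$. Then $\chi v$, extended by zero, is a weak solution of $(\partial_t-\mcA)(\chi v)=f_0+f_1'$ with bounded, compactly supported $f_0,f_1$. By uniqueness it is the variational solution, so it lies in $L^2(\mcV)\cap H^1(\mcV^*)$. Hence we may test the equation with $v_\ve=(v-\ve)^+$, which vanishes near the parabolic boundary. This gives $\frac d{dt}\int v_\ve^2\,dx\le C\int v_\ve^2\,dx$, so $v_\ve=0$ for every $\ve>0$.
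\end{proof}

\section{Auxiliary results for a linear stochastic equation}\label{sec:lin}

Let $(\Omega,\mathscr F,(\mathscr F_t)_{t\ge0},\PP)$ satisfy the usual conditions. The noises in \eqref{eq:sys} form a cylindrical $(\mathscr F_t)$-Wiener process $\mcW$ in $\mcE_2$. A \emph{field} is a progressively measurable real function on $[0,\infty)\times\Omega\times\mG$. For bounded fields $F$ and $H$ consider
\begin{equation}\label{eq:mild}
V(t)=\mcS(t)V(0)+\mcS*F(t)+\mcS\diamond H(t).
\end{equation}
Here $\mcS*F(t)=\int_0^t\mcS(t-s)F(s)\,ds$ and $\mcS\diamond H(t)=\int_0^t\mcS(t-s)H(s)\,d\mcW(s)$, with $H$ acting by multiplication. By the usual equivalence of mild and weak solutions \cite[Ch.~6]{DZ14}, this means that
\begin{equation}\label{eq:weak}
d\langle V,\psi\rangle=\big(\langle V,\mcA^*\psi\rangle+\langle F,\psi\rangle\big)dt+\langle\psi H,d\mcW\rangle,\qquad\psi\in\mcD.
\end{equation}

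The first lemma is the network version of \cite[Thm.~1.2]{Sa25}. We repeat the proof because we need the dependence on $p$.

\begin{lemma}\label{lem:conv}
Let $H$ be a bounded field that vanishes outside a deterministic time interval of length $\Delta\le1$. Then $\mcS\diamond H$ has continuous paths in $\mcB$, and for all $p\ge8$,
\[
\EE\sup_{t\ge0}\|\mcS\diamond H(t)\|^p\le(C\sqrt p)^p\,\Delta^{\frac p4-\frac32}\,\EE\int_0^\infty\|H(t)\|_p^p\,dt,
\]
where $C$ does not depend on $p$, $\Delta$ or $H$.
\end{lemma}

\begin{proof}
We may take the interval to be $[0,\Delta]$, and by contractivity only $t\le\Delta$ matters. Let $\alpha=\frac15$ and $Y(t)=\int_0^t(t-s)^{-\alpha}\mcS(t-s)H(s)\,d\mcW(s)$. A continuous martingale starting at zero satisfies $\|\mcN_t\|_{L^p(\Omega)}\le2\sqrt p\,\|[\mcN]_t^{1/2}\|_{L^p(\Omega)}$, see \cite{CK91}. Together with $\pi_t\le Ct^{-1/2}$ this gives
\[
\EE|Y(t,x)|^p\le(C\sqrt p)^p\,\EE\Big(\int_0^t(t-s)^{-2\alpha-\frac12}\big[\mcS(t-s)H(s)^2\big](x)\,ds\Big)^{p/2}.
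\]
For $t\le1$, the operators $\mcS(t)$ are bounded on $\mcE_{p/2}$ uniformly in $p$. So the inequalities of Minkowski and Young yield
\[
\EE\int_0^\Delta\|Y\|_p^p\,dt\le(C\sqrt p)^p\Delta^{\frac p4-\alpha p}\,\EE\int_0^\Delta\|H\|_p^p\,dt .
\]
The factorization formula \cite[Sec.~5.3]{DZ14} reads
\[
\mcS\diamond H(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}\mcS(t-s)Y(s)\,ds .
\]
We have $\|\mcS(t)v\|\le Ct^{-1/(2p)}\|v\|_p$ and $(1-\alpha+\frac1{2p})\frac p{p-1}\le\frac{69}{70}$. By H\"older's inequality the last integral is therefore continuous in $\mcB$ and bounded by $C\Delta^{\alpha-\frac3{2p}}(\int_0^\Delta\|Y\|_p^p\,dt)^{1/p}$.
\end{proof}

\begin{rem}\label{rem:local}
Let $V$ be as in \eqref{eq:mild} and let $z=\mcS\diamond\widetilde H$ for another bounded field $\widetilde H$. Almost surely, the equation $(\partial_t-A_j)(V-z)=F$ holds inside \emph{every} rectangle of $[0,\infty)\times\me_j$ on which $H=\widetilde H$ a.e. To see this, apply \eqref{eq:weak} to a countable dense family of test functions in each rational subinterval of $\me_j$. Then use that a continuous martingale is constant on every interval on which its quadratic variation is constant.
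\end{rem}

Fix a smooth, even, convex function $\Phi>0$ with $\Phi(s)=|s|$ for $|s|\ge1$. The next lemma is an inequality of Kato type. It holds despite the white noise because the noise acts only where $\Phi$ is affine.

\begin{lemma}\label{lem:kato}
Let $V$ be as in \eqref{eq:mild}, with bounded $\mcB$-valued $V(0)$. Suppose that $H(t,x)=0$ whenever $|V(t,x)|<2$. Then for $0\le\psi\in\mcD$,
\[
d\langle\Phi(V),\psi\rangle\le\big(\langle\Phi(V),\mcA^*\psi\rangle+\langle\Phi'(V)F,\psi\rangle\big)dt+\langle\psi\,\Phi'(V)H,d\mcW\rangle ,
\]
in the sense that almost surely the integrated inequality holds on every time interval.
\end{lemma}

\begin{proof}
See Appendix \ref{app:kato}.
\end{proof}

\section{The stochastic reaction-diffusion equation}\label{sec:srd}

\subsection{The system of equations}

The following assumptions are in force from now on. Condition \eqref{eq:E} is assumed only where stated.

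\begin{assum}\label{as:main}
The nonlinearities are defined for $t\ge0$ and are progressively measurable.
\begin{enumerate}
\item For integers $k_j\ge0$ and constants $0<\underline a\le\overline a$,
\[
f_j(t,\omega,x,\eta)=-a_j(t,\omega,x)\eta^{2k_j+1}+\sum_{l=0}^{2k_j}a_{j,l}(t,\omega,x)\eta^l,\qquad\underline a\le a_j\le\overline a,\quad|a_{j,l}|\le\overline a .
\]
\item For $\eta$ in bounded sets, $g_i(t,\omega,\eta)$ and $h_j(t,\omega,x,\eta)$ are bounded and Lipschitz in $\eta$, uniformly in the other variables.
\end{enumerate}
\end{assum}

For such coefficients, \eqref{eq:qstar} is replaced by a lower and an upper exponent.

\begin{defi}\label{def:q}
Let $K_i=\max_{j\in\Gamma(\mv_i)}k_j$. For $j\in\Gamma(\mv_i)$, take the infimum and the supremum of $a_j(t,\omega,x)$ over all $t$, $\omega$ and all $x$ within distance $\delta$ of $\mv_i$. Denote their limits as $\delta\downarrow0$ by $a_{ij}^-$ and $a_{ij}^+$. Put
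\begin{gather*}
\kappa_i^\pm=\sum_{j\in\Gamma(\mv_i),\,k_j=K_i}\mu_j\sqrt{\frac{c_j(\mv_i)a_{ij}^\pm}{K_i+1}},\\
\sigma_i^-=\liminf_{|\eta|\to\infty}\inf_{t,\omega}\frac{|g_i(t,\omega,\eta)|}{|\eta|^{1+K_i/2}},\qquad
\sigma_i^+=\limsup_{|\eta|\to\infty}\sup_{t,\omega}\frac{|g_i(t,\omega,\eta)|}{|\eta|^{1+K_i/2}} .
\end{gather*}
If $K_i\ge1$, let $q_i^\pm=1+2\kappa_i^\pm/(\sigma_i^\mp)^2\in[1,\infty]$. If $K_i=0$, let $q_i^\pm=\infty$ when $\sigma_i^\mp<\infty$, and $q_i^\pm=1$ otherwise. Finally, $q^\pm=\min_iq_i^\pm$.
\end{defi}

Given $X=(u,r)$, define fields $F$ and $H$ by
\[
F=f_j(u_j)-p_ju_j,\quad H=h_j(u_j)\quad\text{inside }\me_j,\qquad F=[Mr]_i,\quad H=g_i(r_i)\quad\text{in }\mv_i.
\]
We use the stopping times
\[
\tau_L=\inf\{t:\|X(t)\|\ge L\},\qquad\varrho_L^i=\inf\{t:|r_i(t)|\ge L\},\qquad\varrho_L=\min_i\varrho_L^i .
\]
A maximal mild solution of \eqref{eq:sys} is an adapted process on $[0,\zeta)$, $\zeta=\sup_L\tau_L$, that satisfies
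\[
X=\mcS(\cdot)\xi+\mcS*(F\one_{[0,\tau_L)})+\mcS\diamond(H\one_{[0,\tau_L)})
\]
up to time $\tau_L$, for every $L$. It is \emph{global} if $\zeta=\infty$ a.s. In \cite{KS21} the terms $p_j$ and $M$ belong to the generator and $d_ju_j'$ to the drift. Both splittings lead to the same weak formulation \eqref{eq:weak}.

\begin{prop}\label{prop:local}
For each $\mathscr F_0$-measurable $\xi$ with values in $\mcE^c$ there is a unique maximal mild solution, and $X-\mcS(\cdot)\xi\in C([0,\zeta);\mcB)$ a.s.
\end{prop}

\begin{proof}
Truncate the argument of $F$ and $H$ at $\pm L$. By Lemma \ref{lem:conv}, the equation for $X-\mcS(\cdot)\xi$ is then a contractive fixed point problem for adapted processes in $L^8(\Omega;C([0,t_0];\mcB))$, with $t_0=t_0(L)>0$. So the truncated equation is uniquely solvable on $[0,\infty)$. The same estimate with stopped integrands gives uniqueness up to $\tau_L$. Hence the solutions for different $L$ are consistent.
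\end{proof}

\begin{rem}\label{rem:restart}
All constants and thresholds below depend on the nonlinearities only through deterministic bounds for $a_j$, $|a_{j,l}|$, $|g_i|$ and $|h_j|$ that hold for all $(t,\omega)$ and are even in $\eta$. These bounds are preserved if we replace $X$ by $-X$, shift time by a stopping time $\theta<\zeta$, or condition the shifted system on an event in $\mathscr F_\theta$. Every estimate may therefore be \emph{restarted} at $\theta$, conditionally on $\mathscr F_\theta$.
\end{rem}

In the next two subsections $\xi$ is bounded and takes values in $\mcB$.

\subsection{Preparatory results on the edges}

Fix an edge with $k=k_j\ge1$. For $a\in[\underline a,\overline a]$ and $\rho\ge0$ define the boundary layer profile
\begin{equation}\label{eq:U}
U(x)=\rho\,(1+k\alpha\rho^kx)^{-1/k},\qquad\alpha=\sqrt{\frac a{(k+1)c_j(0)}} .
\end{equation}
It satisfies $U'=-\alpha U^{k+1}$, $c_j(0)U''=aU^{2k+1}$ and $xU(x)^k\le1/(k\alpha)$. Since $|c_j(x)-c_j(0)|\le Cx$, it follows that
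\begin{equation}\label{eq:AU}
|A_jU-aU^{2k+1}|\le C\rho^{k+1}\quad\text{on }[0,1].
\end{equation}
For $\Lambda,\ell\ge1$ let
\[
Q_\ell(t,x)=\{(s,y)\in[0,t]\times[0,1]:\ t-s\le\Lambda\ell^{-2k},\ |y-x|\le\Lambda\ell^{-k}\}.
\]
We write $\partial_0Q$ for the possibly empty part of $Q=Q_\ell(t,x)$ on which $s=0$ or $y\in\{0,1\}$. The following lemma is deterministic.

\begin{lemma}\label{lem:stab}
For $B\ge1$ and $0<\ve\le1$ there are $\Lambda$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$ and $\rho\le B\ell$. Let $u,z$ be continuous on $Q=Q_\ell(t,x)$ with
\[
|u|\le B\ell,\qquad|z|\le\ve\ell,\qquad(\partial_s-A_j)(u-z)=f_j(u)-p_ju .
\]
Fix a sign. If $\pm(a_j-a)\ge0$ on $Q$ and $\pm(u-U)\le\ve\ell$ on $\partial_0Q$, then $\pm(u(t,x)-U(x))\le3\ve\ell$.
\end{lemma}

\begin{proof}
Put
\[
W(s,y)=2\ve\ell+3B\ell^{2k+1}\Big(\frac{t-s}\Lambda+\frac{(y-x)^2}{\Lambda^2}\Big),\qquad v=\pm(u-z-U)-W .
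\]
Then $v\le0$ on $\partial_0Q$. On the rest of the parabolic boundary $W\ge3B\ell$, so $v\le0$ there too. Where $v>0$ we have $\pm(u-U)\ge\ve\ell$, and hence
\[
\pm(a_ju^{2k+1}-aU^{2k+1})\ge\pm a_j(u^{2k+1}-U^{2k+1})\ge\underline a\,4^{-k}(\ve\ell)^{2k+1}.
\]
By \eqref{eq:AU} and $k+1\le2k$, on $\{v>0\}$,
\[
(\partial_s-A_j)v\le-\underline a\,4^{-k}(\ve\ell)^{2k+1}+C(B\ell)^{2k}+CB\Lambda^{-1}\ell^{2k+1}.
\]
This is negative if $\Lambda$ and $\ell$ are large. Lemma \ref{lem:max} gives $v(t,x)\le0$, and the claim follows.
\end{proof}

We use this lemma to count, on all dyadic levels at once, the space-time cells in which $u_j$ is large.

\begin{prop}\label{prop:edge}
Let $k=k_j\ge1$. There are $\ve_0,c_0,\ell_0>0$, independent of the noise coefficients, with the following property. Let $\ell\ge\ell_0$, $0<\ve\le\ve_0$, $\|\xi\|\le\ell$ and
\[
|h_j(t,\omega,x,\eta)|\le\ve\,(|\eta|\vee\ell)^{1+k/2}.
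\]
Let $\theta$ be a stopping time with $\theta\le1\wedge\tau_L$ for some $L$, such that $\max_i|r_i|\le\ell$ on $[0,\theta]$. Then
\[
\PP\Big(\sup_{t\le\theta}\|u_j(t)\|>2^N\ell\Big)\le\ell^{3k}\,2^{-c_0N/\ve^2},\qquad N=2,3,\dots
\]
\end{prop}

\begin{proof}
Write $u=u_j$, $\bar u=|u|\vee\ell$ and $\ell_N=2^N\ell$. Take $\Lambda$ from Lemma \ref{lem:stab} for the parameters $B=2$ and $\frac14$. Cover $[0,1]^2$ by a grid of closed cells of size $\ell_N^{-2k}\times\ell_N^{-k}$, the cells of generation $N$. Call such a cell \emph{high} if it contains a point of $[0,\theta]\times[0,1]$ at which $|u|>\ell_N$. Let $n_N$ be the expected number of high cells. It vanishes for large $N$, so for $p\ge8$
\[
\Sigma:=\sum_{N\ge2}\ell_N^p\,n_N<\infty .
\]

For a cell $P$ of generation $N$, let $\widehat P$ be the union of the sets $Q_{\ell_N}(t,x)$ with $(t,x)\in P$. Regard it as a subset of $[0,\infty)\times\me_j$, with the vertices removed, and put
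\[
z_P=\mcS\diamond\big(H\,\one_{\widehat P}\,\one_{\{|u|\le2\ell_N\}}\,\one_{[0,\theta]}\big).
\]
Each cell of generation $N+1$, and so each point, meets at most $C_1=C_1(\Lambda)$ of the sets $\widehat P$.

Suppose that $N\ge2$ and that $P$ is high because of the point $(t,x)$. Then either $\widehat P$ meets a high cell of generation $N+1$, or $\sup|z_P|>\ell_N/4$. Indeed, if both fail, Remark \ref{rem:local} allows us to apply Lemma \ref{lem:stab} on $Q_{\ell_N}(t,x)$ with $\rho=0$ and $a=\underline a$ or $a=\overline a$. Since $|u|\le\ell\le\ell_N/4$ on $\partial_0Q$, we get $|u(t,x)|\le\frac34\ell_N$, a contradiction.

The set $\widehat P$ has time length at most $(\Lambda+1)\ell_N^{-2k}$, which is at most $1$ if $\ell_0$ is large. Lemma \ref{lem:conv} and Chebyshev's inequality give
\[
n_N\le C_1n_{N+1}+(C\ve\sqrt p)^p\,\ell_N^{-p-k(\frac p2-3)}\,\EE\int_0^\theta\!\!\int_0^1\bar u^{\,p+\frac{kp}2}\,\one_{\{\bar u\le2\ell_N\}}\,dx\,dt .
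\]
Multiply by $\ell_N^p$ and sum over $N$. Since $k(\frac p2-3)\ge1$, the resulting geometric series is at most twice its first term, and
\[
\Sigma\le C_12^{-p}\Sigma+(C\ve\sqrt p)^p\,\EE\int_0^\theta\!\!\int_0^1\bar u^{\,p+3k}\,dx\,dt .
\]
The set $\{\ell_N<|u|\le2\ell_N\}$ is covered by high cells of area $\ell_N^{-3k}$. So the last expectation is at most $(4\ell)^{p+3k}+2^{p+3k}\Sigma$. Thus, with $C_2$ independent of $p$,
\[
\Sigma\le C_12^{-p}\Sigma+(C_2\ve\sqrt p)^p(\ell^{p+3k}+\Sigma).
\]
Take $p=(2C_2\ve)^{-2}$, and $\ve_0$ so small that $p\ge8$ and $(C_1+1)2^{-p}\le\frac12$. Then $\Sigma\le\ell^{p+3k}$, so $n_N\le\ell^{3k}2^{-Np}$. The probability in question is at most $n_N$.
\end{proof}

Under \eqref{eq:E}, the edges are therefore unlikely to exceed the vertices by more than a fixed factor.

\begin{cor}\label{cor:edge}
Assume \eqref{eq:E}. There are $R\ge4$, $C$ and $\ell_0$ such that for $\ell\ge\ell_0$, $\|\xi\|\le\ell$ and $T\le1$,
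\[
\PP(\tau_{R\ell}\le T\wedge\varrho_\ell)\le C(T+\ell^{-1}).
\]
\end{cor}

\begin{proof}
Let $\theta=T\wedge\varrho_\ell\wedge\tau_{R\ell}$. If $k_j\ge1$, Proposition \ref{prop:edge} applies with $\ve=C/\sqrt{\log\ell}$, and its bound becomes $\ell^{3k_j-cN}$ with $c>0$. Choose $N\ge2$ such that this is at most $\ell^{-1}$ for all these edges, and put $R=2^{N+1}$.

If $k_j=0$, let $z=\mcS\diamond(H\one_{\me_j}\one_{[0,\theta]})$, where $\one_{\me_j}$ is the indicator of the open edge. Lemma \ref{lem:max}, applied to $\pm(u_j-z)$ minus an affine function of time, gives
\begin{equation}\label{eq:crude}
|u_j|\le\ell+2\sup|z|+T\sup_{[0,\theta]\times\me_j}|F|\quad\text{on }[0,\theta].
\end{equation}
Here $|F|\le C\ell$, and $\PP(\sup|z|\ge\ell)\le CT$ by Lemma \ref{lem:conv}. So for small $T$ we have $|u_j|<4\ell$ on $[0,\theta]$ outside an event of probability $CT$. For the remaining $T$ the claim is trivial.
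\end{proof}

\subsection{Preparatory results in the vertices}

Fix a vertex $\mv_i$. After reversing some edges, we may assume that all $\me_j$ with $j\in\Gamma(\mv_i)$ start at $\mv_i$. Given \emph{widths} $\delta_j\in(0,\frac12]$, define $\psi\in\mcD$ by
\begin{equation}\label{eq:psi}
\psi_j(x)=\big((1-x/\delta_j)^+\big)^2\quad\text{for }j\in\Gamma(\mv_i),\qquad\psi_j=0\quad\text{otherwise}.
\end{equation}
By \eqref{eq:weak}, $Y=\langle X,\psi\rangle$ satisfies $dY=b\,dt+d\mcN$ with a continuous local martingale $\mcN$, $\mcN_0=0$. By \eqref{eq:Astar},
\[
\langle X,\mcA^*\psi\rangle=\sum_j\mu_j\int_0^{\delta_j}(u_j-r_i)(c_j\psi_j'-d_j\psi_j)'\,dx ,
\]
and $(c_j\psi_j'-d_j\psi_j)'=2c_j(\mv_i)\delta_j^{-2}+O(\delta_j^{-1})$ on $(0,\delta_j)$. Assume \eqref{eq:E}. As long as $\|X\|\le L$, where $L\ge1$, we thus have
\begin{equation}\label{eq:Y}
\begin{aligned}
|Y-r_i|&\le CL\max_j\delta_j,\\
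b&=\sum_j\frac{2\mu_jc_j(\mv_i)}{\delta_j^2}\int_0^{\delta_j}(u_j-r_i)\,dx+O\Big(L+\sum_j\delta_jL^{2k_j+1}\Big),\\
0&\le\frac{d[\mcN]}{dt}-g_i^2\le C\sum_j\delta_jL^{k_j+2}.
\end{aligned}
\end{equation}
Here $j$ runs over $\Gamma(\mv_i)$, and the constants do not depend on $L$ or the widths.

The next lemma identifies the effective drift in the vertex. It requires no growth condition on $g_i$.

\begin{lemma}\label{lem:flux}
Assume \eqref{eq:E} and $k=K_i\ge1$. Given $B,\Theta\ge1$ and $\ve>0$, for all large $\ell$ there are widths with the following property. Let $\|\xi\|\le B\ell$, and let $\theta\le\tau_{B\ell}\wedge\Theta\ell^{-k}$ be a stopping time with $r_i\ge0$ on $[0,\theta]$. Then on $[0,\theta]$
\[
|Y-r_i|\le\ve\ell,\qquad0\le\frac{d[\mcN]}{dt}-g_i^2\le\ve\ell^{k+2},
\]
and
\begin{equation}\label{eq:flux}
\EE\int_0^\theta\dist\Big(b,\big[-\kappa_i^+r_i^{k+1},-\kappa_i^-r_i^{k+1}\big]\Big)\,dt\le\ve\ell .
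\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$. Take $\delta_j=\delta\ell^{-k}$ if $k_j=k$, and $\delta_j=\ell^{\frac12-k}$ if $k_j<k$. In this proof $C_B$ is independent of $\delta$ and $\Theta$, whereas $C$ and the rates in $o(\cdot)$, as $\ell\to\infty$, may depend on them.

By \eqref{eq:Y}, on $[0,\theta]$ we have $|Y-r_i|\le C_B\ell^{1/2}$, the claim about $[\mcN]$ holds for large $\ell$, and
\begin{equation}\label{eq:btop}
\Big|b-\sum_{k_j=k}\frac{2\mu_jc_j(\mv_i)}{\delta_j^2}\int_0^{\delta_j}(u_j-r_i)\,dx\Big|\le(C_B\delta+o(1))\,\ell^{k+1}.
\end{equation}
In particular $|b|\le C\ell^{k+1}$. Hence $|\mcN|\le C\ell$ on $[0,\theta]$, and
\begin{equation}\label{eq:qv}
\EE[\mcN]_\theta=\EE\,\mcN_\theta^2\le C\ell^2 .
\end{equation}

Take $\Lambda$ from Lemma \ref{lem:stab} for the parameters $B$ and $\delta^2$, large enough for all adjacent edges with $k_j=k$. Put $\Delta=\Lambda\ell^{-2k}$. Let $J$ be the union of the intervals $(0,(\Lambda+1)\ell^{-k}]$ on these edges. For fixed $t>\Delta$ let $z^t=\mcS\diamond(H\one_J\one_{[t-\Delta,t\wedge\theta]})$. Call $t\in(\Delta,\theta]$ \emph{good} if
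\[
\sup|z^t|\le\delta^2\ell\qquad\text{and}\qquad\sup_{s\in[t-\Delta,t]}|r_i(s)-r_i(t)|\le\delta^2\ell .
\]
By \eqref{eq:E} and Lemma \ref{lem:conv},
\[
\EE\sup|z^t|^8\le C\Delta^{3/2}\ell^{-k}\,\ell^{8+4k}(\log\ell)^{-4}\le C\ell^8(\log\ell)^{-4}.
\]
So the first condition fails with probability $o(1)$, uniformly in $t$. If $t\le\theta$ and the second condition fails, then for large $\ell$ the martingale $\mcN$ oscillates by at least $\delta^2\ell/2$ on $[t-\Delta,t]$. By Doob's inequality this has probability at most $C\ell^{-2}\EE([\mcN]_{t\wedge\theta}-[\mcN]_{(t-\Delta)\wedge\theta})$. By \eqref{eq:qv}, the integral of this bound over $t$ is at most $C\Delta$. Consequently
\[
\int_0^{\Theta\ell^{-k}}\PP(t\le\theta,\ t\text{ is not good})\,dt=o(\ell^{-k}),
\]
and these times contribute $o(\ell)$ to \eqref{eq:flux}.

Let $t$ be good, $k_j=k$ and $x\le\delta_j$. Apply Lemma \ref{lem:stab} on $Q_\ell(t,x)$ with $z=z^t$ and $\rho=r_i(t)$. Here $\partial_0Q=[t-\Delta,t]\times\{0\}$. For the upper bound let $a$ be the infimum of $a_j$ over $J\cap\me_j$ and all times and $\omega$, so that $a\to a_{ij}^-$ as $\ell\to\infty$. Since $|U''|\le C_B\ell^{2k+1}$, we obtain
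\[
u_j(t,x)-r_i(t)\le U(x)-U(0)+3\delta^2\ell\le-\alpha\,r_i(t)^{k+1}x+C_B\delta^2\ell .
\]
Insert this into \eqref{eq:btop} and note that $c_j(\mv_i)\alpha=\sqrt{c_j(\mv_i)a/(k+1)}$. This gives
\[
b(t)\le-\kappa_i^-r_i(t)^{k+1}+(C_B\delta+o(1))\,\ell^{k+1}.
\]
The supremum of $a_j$ gives the corresponding lower bound with $\kappa_i^+$. So the left-hand side of \eqref{eq:flux} is at most $(C_B\Theta\delta+o(1))\ell$, and it remains to choose $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:exit}
Assume \eqref{eq:E} and $K_i\ge1$. Let $q>1$ and $2\le\la\le B$. There are $\Theta$ and $\ell_0$ such that the following holds for $\ell\ge\ell_0$, $\|\xi\|\le B\ell$ and $|r_i(0)|=\ell$. Let $\vartheta$ be the first time at which $|r_i|=\ell/2$.
\begin{enumerate}
\item If $q<q_i^-$, then $\PP(\varrho^i_{\la\ell}<\infty,\ \varrho^i_{\la\ell}\le\vartheta\wedge\tau_{B\ell})\le2\la^{-q}$.
\item If $q>q_i^+$, then $\PP(\varrho^i_{\la\ell}\wedge\tau_{B\ell}\le\Theta/\ell)\ge\frac14\la^{-q}$.
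\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{rem:restart} we may assume $r_i(0)=\ell$. Let $k=K_i$ and $\theta=\varrho^i_{\la\ell}\wedge\vartheta\wedge\tau_{B\ell}\wedge\Theta\ell^{-k}$. Then $\hat r=r_i/\ell\in[\frac12,\la]$ on $[0,\theta]$. Take $Y$ from Lemma \ref{lem:flux} with $\ve\le\frac14$, and put $\hat Y=Y/\ell$. It\^o's formula gives
\[
\EE\,\hat Y_\theta^q=\EE\,\hat Y_0^q+q\,\EE\int_0^\theta\Big(\hat Y^{q-1}\frac b\ell+\frac{q-1}{2\ell^2}\,\hat Y^{q-2}\frac{d[\mcN]}{dt}\Big)dt .
\]
In case (1), choose $\sigma>\sigma_i^+$ with $\frac{q-1}2\sigma^2<\kappa_i^-$. Then $g_i^2\le\sigma^2r_i^{k+2}$ on $[0,\theta]$ for large $\ell$. In case (2), choose $0<\sigma<\sigma_i^-$ with $\frac{q-1}2\sigma^2>\kappa_i^+$, so that $g_i^2\ge\sigma^2r_i^{k+2}$. We insert these bounds and Lemma \ref{lem:flux}, and then replace $\hat Y$ by $\hat r$. Up to errors, the integrand is bounded above, respectively below, by $\ell^k\hat r^{q+k}(\frac{q-1}2\sigma^2-\kappa_i^\mp)$. More precisely, with $c,C>0$ independent of $\Theta$, $\ve$ and $\ell$,
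\begin{align*}
\EE\,\hat r_\theta^q+c\,\ell^k\EE\theta&\le1+C\Theta\ve&&\text{in case (1)},\\
\EE\,\hat r_\theta^q-c\,\ell^k\EE\theta&\ge1-C\Theta\ve&&\text{in case (2)}.
\end{align*}
Choose $\ve=\ve(\Theta)$ with $C\Theta\ve\le\frac18$. In both cases $c\,\ell^k\EE\theta\le\la^q$. So we can fix $\Theta$ such that $\PP(\theta=\Theta\ell^{-k})\le\frac18\la^{-q}$.

In case (1) we get $\PP(\hat r_\theta=\la)\le\frac98\la^{-q}$, and the claim follows. In case (2), $\hat r_\theta^q\le\frac12$ on $\{\theta=\vartheta\}$. Hence
\[
\tfrac78\le\EE\,\hat r_\theta^q\le\tfrac12+\tfrac18+\la^q\,\PP(\theta=\varrho^i_{\la\ell}\wedge\tau_{B\ell}),
\]
which proves the claim because $\theta\le\Theta/\ell$.
\end{proof}

Lemma \ref{lem:exit} controls one excursion of $r_i$. To bound the number of excursions we use the mass near the vertex. Let
\[
Z=\mcS\diamond\big(H\one_{\{|X|\le3\}}\one_{[0,\zeta)}\big),\qquad\theta_0=1\wedge\inf\{t:\|Z(t)\|\ge1\}.
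\]
The integrand is bounded, so Lemma \ref{lem:conv} gives
\begin{equation}\label{eq:theta0}
\PP(\theta_0<T)\le CT,\qquad T\le1 .
\end{equation}
Up to $\theta_0$, the noise coefficient of $V=X-Z$ vanishes where $|V|<2$, and $\Phi'(V)=\sgn X$ where $|X|\ge2$. Since $\sgn(\eta)f_j(\eta)\le C$, we have $\Phi'(V)f_j(u_j)\le C$. Let $0\le\psi\in\mcD$ with $\mcA^*\psi$ bounded, and put $m_\psi=\langle\Phi(V),\psi\rangle$. Lemma \ref{lem:kato}, with the fields stopped at $\theta_0\wedge\tau_L$, shows that on $[0,\theta_0\wedge\zeta)$
\begin{equation}\label{eq:mass}
dm_\psi\le C_\psi(1+\|X\|_1)\,dt+\big\langle\psi\,\sgn(X)H\one_{\{|X|>3\}},d\mcW\big\rangle .
\end{equation}
This uses no growth condition on $g_i$ or $h_j$.

\begin{prop}\label{prop:vertex}
Assume \eqref{eq:E}, and let $q=1$ or $1<q<q_i^-$. There is a constant $C$ with the following property. For all $4\le\la\le B$ there are $T_0,\ell_0>0$ such that
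\[
\PP(\varrho^i_{\la\ell}\le T_0\wedge\tau_{B\ell})\le C\la^{-q}\qquad\text{whenever }\ell\ge\ell_0\text{ and }\|\xi\|\le\ell .
\]
\end{prop}

\begin{proof}
Let $\theta=T_0\wedge\tau_{B\ell}\wedge\theta_0$. By \eqref{eq:theta0} it suffices to bound $\PP(\varrho^i_{\la\ell}\le\theta)$ for small $T_0$. Take $\psi$ as in \eqref{eq:psi}, with fixed widths depending on $B$. If they are small enough and $\ell$ is large, then on $[0,\theta]$
\[
|Y-r_i|\le\ell/8,\qquad\big|m_\psi-|r_i|\big|\le\ell/8 .
\]
By \eqref{eq:mass}, for a suitable $C_B$ the process $\mcM_t=m_\psi(t\wedge\theta)+C_B\ell\,(T_0-t\wedge\theta)$ is a nonnegative continuous supermartingale. If $C_BT_0\le\frac18$, it differs from $|r_i(t\wedge\theta)|$ by at most $\ell/4$. The maximal inequality gives $\PP(\varrho^i_{\la\ell}\le\theta)\le2/\la$. This settles the case $q=1$.

Let $q>1$ and $K_i\ge1$. Let $\alpha_1=\varrho^i_{2\ell}$. Given $\alpha_s$, wait until $|r_i|$ has returned to $\ell$, and let $\alpha_{s+1}$ be the next time at which $|r_i|=2\ell$. By each $\alpha_s\le\theta$, the process $\mcM$ has completed a new upcrossing of $[\frac54\ell,\frac74\ell]$. So Doob's upcrossing inequality gives $\sum_s\PP(\alpha_s\le\theta)\le\frac52$. Restart at each $\alpha_s$ and use Lemma \ref{lem:exit}(1) with $(2\ell,\la/2,B/2)$ in place of $(\ell,\la,B)$. This yields $\PP(\varrho^i_{\la\ell}\le\theta)\le5(\la/2)^{-q}$.

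Finally, let $q>1$ and $K_i=0$. Then $g_i$ grows at most linearly. By \eqref{eq:Y}, $|b|\le C_B\ell$ and $d[\mcN]/dt\le C_B\ell^2$ on $[0,\theta]$. For $|r_i|$ to reach $\la\ell$, the process $Y$ must move by more than $\ell$. This has probability at most $C_BT_0$, which is less than $\la^{-q}$ for small $T_0$.
\end{proof}

\subsection{Main results}\label{subsec:main}

Recall from Definition \ref{def:q} that $q^-\ge1$ for all $g_i$, and that $q^-=\infty$ if all $g_i$ grow at most linearly.

\begin{theo}\label{theo:suff}
Let Assumptions \ref{as:main} and \eqref{eq:E} hold. For every $\mathscr F_0$-measurable $\xi$ with values in $\mcE^c$, system \eqref{eq:sys} has a unique global mild solution, and its paths lie in $C((0,\infty);\mcB)$. For all $T>0$ and $0<q<q^-$,
\begin{equation}\label{eq:moment}
\EE\big[(X_T^*)^q\,\big|\,\mathscr F_0\big]\le C_{q,T}\,(1+\|\xi\|^q).
\end{equation}
\end{theo}

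\begin{proof}
Put $q_1=1$ if $q<1$. Otherwise choose $q_1\in(q,q^-)$. Let $\la\ge4$ and $B=R\la$, with $R$ from Corollary \ref{cor:edge}. Suppose first that $\xi\in\mcB$ and $\|\xi\|\le\ell$. We have
\[
\{\tau_{B\ell}\le T_0\}\subset\{\tau_{R\la\ell}\le T_0\wedge\varrho_{\la\ell}\}\cup\bigcup_i\{\varrho^i_{\la\ell}\le T_0\wedge\tau_{B\ell}\}.
\]
By Corollary \ref{cor:edge} and Proposition \ref{prop:vertex}, this event has probability at most $C\la^{-q_1}$ if $T_0$ is small and $\ell\ge\ell_0$. Here $T_0$ and $\ell_0$ depend on $\la$, but $C$ does not. Since $q_1>q$, we can fix $\la$ such that
\begin{equation}\label{eq:step}
\PP(\tau_{B\ell}\le T_0)\le\tfrac12B^{-q}.
\end{equation}

Now let $\xi$ be general, and let $\ell\ge\ell_0$ be an integer. On $\{\|\xi\|<\ell\}$ we have $\tau_\ell>0$ by Proposition \ref{prop:local}. So for $s=0,1,\dots$, the state $X(\tau_{B^s\ell})$ lies in $\mcB$ and has norm $B^s\ell$ whenever this time is finite. Restarting \eqref{eq:step} at these times gives
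\[
\PP(\tau_{B^s\ell}\le T_0\,|\,\mathscr F_0)\le2^{-s}B^{-qs}\quad\text{on }\{\|\xi\|<\ell\}.
\]
Thus $\zeta>T_0$ a.s., and $\EE[(X^*_{T_0})^q|\mathscr F_0]\le(1+2B^q)\ell^q$ on this event. This proves \eqref{eq:moment} for $T=T_0$. Restarting at $T_0,2T_0,\dots$ completes the proof.
\end{proof}

We turn to necessity. Let $\underline h_j(s)$ be the infimum of $|h_j(t,\omega,x,\eta)|$ over all $t,\omega,x$ and $|\eta|\ge s$.

\begin{theo}\label{theo:nec}
Let $T,q\in(0,\infty)$, and suppose that one of the following holds.
\begin{enumerate}[(a)]
\item For some $j$, $\limsup_{s\to\infty}\underline h_j(s)/\Psi_{k_j}(s)=\infty$.
\item Condition \eqref{eq:E} holds and $q\ge q^+$.
\end{enumerate}
Then the solutions with constant initial values $\xi\equiv\ell$ satisfy $\limsup_{\ell\to\infty}\ell^{-q}\,\EE(X_T^*)^q=\infty$. If $\mathscr F_0$ is atomless, there is $\xi\in L^q(\Omega,\mathscr F_0;\mcB)$ with $\EE(X_T^*)^q=\infty$.
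\end{theo}

\begin{proof}
For $\xi\equiv\ell$, let $P_\ell(\la)$ be the infimum of $\PP(\tau_{\la\ell}\le T\,|\,O)$ over all $O\in\mathscr F_0$ of positive probability. We show that along some sequence $\ell\to\infty$,
\begin{equation}\label{eq:low}
\liminf P_\ell(\la)\ge\tfrac14\la^{-q}\quad\text{for every }\la\ge2 .
\end{equation}
This implies the theorem. Indeed, by Fatou's lemma $I_\ell:=\int_2^\infty q\la^{q-1}P_\ell(\la)\,d\la\to\infty$, and $\EE[(X_T^*)^q|O]\ge\ell^qI_\ell$. For the last claim, choose $\ell_s\ge1$ with $I_{\ell_s}\ge2^s$, and disjoint $O_s\in\mathscr F_0$ with $\PP(O_s)=2^{-s}\ell_s^{-q}$, $s\ge1$. Then take $\xi=\sum_s\ell_s\one_{O_s}$. By Remark \ref{rem:restart} we may omit the conditioning in the proof of \eqref{eq:low}.

\emph{Case (a).} Let $k=k_j$, and let $\ell\to\infty$ in such a way that $\underline h_j(\ell/4)/\Psi_k(\ell)\to\infty$. Put $J=\lceil\ell^k\rceil$ if $k\ge1$. If $k=0$, let $J$ be any fixed positive integer. Divide $\me_j$ into $J$ equal intervals. In the $s$th interval take a smooth, compactly supported $\psi_s\ge0$ with $\int\psi_s\,d\nu=1$ and $\|\mcA^*\psi_s\|_1\le CJ^2$. Before $\tau_{\la\ell}$ the drift of $\langle X,\psi_s\rangle$ is at most $C_\la\ell J^2$ in modulus. So for $t_0=\delta J^{-2}$, with $\delta=\delta(\la,T)\le T$ small,
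\begin{equation}\label{eq:trial}
|\langle X(t),\psi_s\rangle-\ell-\mcN^s_t|\le\ell/4,\qquad t\le t_0\wedge\tau_{\la\ell}.
\end{equation}
Here $\mcN^s=\int\langle\psi_sH,d\mcW\rangle$, stopped at $t_0\wedge\tau_{\la\ell}$. These martingales are orthogonal. By Knight's theorem \cite[Ch.~V, \S1]{RY99}, on an extension of the probability space $\mcN^s=\ell\,W^s([\mcN^s]/\ell^2)$ with independent Brownian motions $W^1,\dots,W^J$.

Suppose that $t\le t_0\wedge\tau_{\la\ell}$ and $\mcN^s_t\ge-\ell/4$. Then $\langle X,\psi_s\rangle\ge\ell/2$ and $X\le\la\ell$, so $\int_{\{X\ge\ell/4\}}\psi_s\,d\nu\ge1/(4\la)$. By the Cauchy--Schwarz inequality,
\[
\frac1{\ell^2}\frac{d[\mcN^s]}{dt}\ge\frac{J\,\underline h_j(\ell/4)^2}{16\la^2\mu_j\ell^2}\ge\frac{\gamma}{t_0},\qquad\text{where }\gamma:=1\wedge\frac{\delta\,\underline h_j(\ell/4)^2}{16\la^2\mu_jJ\ell^2}.
\]
Let $E_s$ be the event that $|W^s(t)-(\la+1)t/\gamma|<\frac14$ for all $t\le\gamma$. On $E_s$ we have $W^s>-\frac14$ on $[0,\gamma]$ and $W^s(\gamma)>\la$. If also $\tau_{\la\ell}>t_0$, then the clock $[\mcN^s]/\ell^2$ reaches $\gamma$ by time $t_0$. At that moment \eqref{eq:trial} gives $\langle X,\psi_s\rangle>\la\ell$, which is impossible. Thus $E_s\subset\{\tau_{\la\ell}\le T\}$.

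The Cameron--Martin formula and Jensen's inequality give $\PP(E_s)\ge c\,\mathrm e^{-(\la+1)^2/(2\gamma)}$, where $c=\PP(\sup_{[0,1]}|W^1|<\frac14)$. By independence,
\[
\PP(\tau_{\la\ell}>T)\le\exp\big(-cJ\,\mathrm e^{-(\la+1)^2/(2\gamma)}\big).
\]
If $k\ge1$, then $\gamma\log\ell\to\infty$ and $J\ge\ell$, so the right-hand side tends to zero. If $k=0$, then eventually $\gamma=1$, and $J$ is arbitrary. In both cases $P_\ell(\la)\to1$.

\emph{Case (b).} Choose $i$ with $q\ge q_i^+$. If $K_i\ge1$, apply Lemma \ref{lem:exit}(2) with $B=\la$ and any exponent larger than $q$. Letting this exponent decrease to $q$ gives \eqref{eq:low}.

If $K_i=0$, then $\sigma_i^-=\infty$ and $q\ge1$. In \eqref{eq:Y} take fixed widths such that $|Y-r_i|\le\ell/16$ before $\tau_{\la\ell}$. Then $|b|\le C_\la\ell$. Choose $t_0\in(0,T]$ with $C_\la t_0\le\frac18$, and let $\theta=t_0\wedge\vartheta\wedge\tau_{\la\ell}$, with $\vartheta$ as in Lemma \ref{lem:exit}. We obtain $\EE\,r_i(\theta)\ge\frac34\ell$ and $\EE[\mcN]_\theta\le C\ell^2$. On $[0,\theta]$ we have $\ell^{-2}d[\mcN]/dt\ge\ell^{-2}g_i^2\to\infty$ uniformly. Hence $\PP(\theta=t_0)\to0$, and
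\[
\tfrac34\le\tfrac12+\la\,\PP(\tau_{\la\ell}\le t_0)+o(1).
\]
This proves \eqref{eq:low}.
\end{proof}

Together, the two theorems give the characterization announced in the introduction.

\begin{cor}\label{cor:iff}
Let $\mathscr F_0$ be atomless and $q^-=q^+=:q^*$. Suppose that for large $|\eta|$ each $|h_j|$ lies between two positive multiples of a nondecreasing function of $|\eta|$. Then for $T,q\in(0,\infty)$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every $\xi\in L^q(\Omega,\mathscr F_0;\mcE^c)$ yields a solution with $\EE(X_T^*)^q<\infty$.
\item There is a constant $C$ with $\EE(X_T^*)^q\le C(1+\EE\|\xi\|^q)$ for all such $\xi$.
\item Condition \eqref{eq:E} holds and $q<q^*$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{theo:suff} shows that (iii) implies (ii), and (ii) clearly implies (i). If \eqref{eq:E} fails, the monotonicity assumption gives condition (a) of Theorem \ref{theo:nec}. If \eqref{eq:E} holds and $q\ge q^*$, we have condition (b). So (i) implies (iii).
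\end{proof}

The exponent $q^*$ also governs solutions with bounded initial values.

\begin{theo}\label{theo:tail}
Assume \eqref{eq:E}, $q_i^-=q_i^+=:q_i$ for all $i$, and $q^*=\min_iq_i<\infty$. Let $I=\{i:q_i=q^*\}$. Suppose that $K_i\ge1$ for all $i\in I$, and that $\inf|g_{i_0}|>0$ for some $i_0\in I$. Then for every bounded $\mcB$-valued $\xi$ and every $T>0$,
\[
\lim_{L\to\infty}\frac{\log\PP(X_T^*\ge L)}{\log L}=-q^* .
\]
\end{theo}

\begin{proof}
The upper bound follows from Theorem \ref{theo:suff}. For the lower bound fix $q>q^*$. Choose $q^*<q'<q''<q$ with $q''<q_i$ for all $i\notin I$. Call $v\in\mcB$ \emph{$\ell$-admissible} if $\|v\|\le R\ell$ and $|v(\mv_i)|=\ell$ for some $i\in I$.

Let $\la\ge4R$ and $B=R\la$, and start from an $\ell$-admissible state with $\ell$ large. By Lemma \ref{lem:exit}(2), the event $\{\varrho_{\la\ell}\wedge\tau_{B\ell}\le\Theta/\ell\}$ has probability at least $\frac14\la^{-q'}$. Remove from it the events
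\[
\{\tau_{B\ell}\le(\Theta/\ell)\wedge\varrho_{\la\ell}\}\qquad\text{and}\qquad\{\varrho^i_{\la\ell}\le(\Theta/\ell)\wedge\tau_{B\ell}\},\quad i\notin I .
\]
The first has probability $O(1/\ell)$ by Corollary \ref{cor:edge}. The others have probability at most $C(\la/R)^{-q''}$, by Proposition \ref{prop:vertex} with $(R\ell,\la/R,\la)$ in place of $(\ell,\la,B)$. On the remaining event, $\varrho_{\la\ell}\le\Theta/\ell$ and $X(\varrho_{\la\ell})$ is $\la\ell$-admissible. We fix $\la$ so large that this event has probability at least $\la^{-q}$ for all large $\ell$. Restarting $s$ times, we find that from an $\ell$-admissible state
\[
\PP(\tau_{\la^s\ell}\le2\Theta/\ell)\ge\la^{-qs},\qquad s\ge1 .
\]

Now fix such an $\ell$ with $2\Theta/\ell\le T/2$ and $\|\xi\|\le\ell/4$. It remains to show that $X$ reaches an $\ell$-admissible state before $T/2$ with positive probability. Let $\theta=t_0\wedge\varrho_\ell\wedge\tau_{R\ell}$. Since $1/g_{i_0}$ is bounded, Girsanov's theorem provides an equivalent measure under which the equation for $r_{i_0}$ has the additional drift $2\ell/t_0$ on $[0,\theta]$. The other equations are unchanged. For each vertex take $Y_i$ as in \eqref{eq:Y}, with $|Y_i-r_i|\le\ell/8$. Let $t_0\downarrow0$. With probability tending to one under the new measure, we have on $[0,\theta]$
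\[
\big|Y_i(t)-Y_i(0)-2\ell\,\one_{\{i=i_0\}}\,t/t_0\big|\le\ell/8\quad\text{for all }i,\qquad|u_j|\le2\ell\quad\text{for all }j .
\]
The second bound follows from \eqref{eq:crude}, which holds on every edge, and Lemma \ref{lem:conv}. On this event $\theta<t_0$, $\theta<\tau_{R\ell}$, and $|r_i|<\ell$ for $i\ne i_0$. So $X(\theta)$ is $\ell$-admissible.
\end{proof}

Finally, solutions remain global in a range of edge noises for which \eqref{eq:P} can fail for every $q$. The argument for growth $3/2$ adapts that of \cite{Sa25}.

\begin{theo}\label{theo:ex}
Let the $g_i$ be arbitrary functions as in Assumptions \ref{as:main}. Suppose that every edge satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item $k_j\ge1$ and $|h_j|\le\ve_0|\eta|^{1+k_j/2}$ for all large $|\eta|$, with $\ve_0$ from Proposition \ref{prop:edge}.
\item $|h_j|\le C(1+|\eta|)^{3/2}$.
\end{enumerate}
Then the solution of \eqref{eq:sys} is global for every $\mathscr F_0$-measurable $\xi$ with values in $\mcE^c$.
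\end{theo}

\begin{proof}
It suffices to prove $\zeta>\theta_0$ for bounded $\mcB$-valued $\xi$. Indeed, the general case reduces to this one by conditioning and restarting at a small positive stopping time. By \eqref{eq:theta0}, each further restart at $\theta_0$ advances time by a fixed amount with conditional probability at least $\frac12$.

Take $\psi=1$ in \eqref{eq:mass}, and call the martingale term $d\mcN$. Since $1+\|X\|_1\le Cm_1$, we obtain
\[
0\le\mathrm e^{-Ct}m_1(t)\le m_1(0)+\int_0^t\mathrm e^{-Cs}\,d\mcN_s .
\]
A nonnegative continuous local martingale has a.s.\ bounded paths and bounded quadratic variation. So $\|X(t)\|_1+\int_0^t\|H\|_2^2\,ds$ is a.s.\ bounded on $[0,\theta_0\wedge\zeta)$. Let $\theta$ be the minimum of $\theta_0\wedge\zeta$ and the first time at which this quantity reaches $\ell$. We must show, for each large $\ell$, that $X$ is a.s.\ bounded on $[0,\theta)$.

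The vertices are atoms of $\nu$, so $|r_i|\le\ell$ on $[0,\theta)$. For an edge of type (a), apply Proposition \ref{prop:edge} to $\theta\wedge\tau_L$, and let $L\to\infty$ and then $N\to\infty$.

Consider an edge of type (b). Let $L$ run through the large powers of $2$, and put $\Delta=\Lambda L^{-2}$. By Proposition \ref{prop:kernel} we can fix $\Lambda=\Lambda(\ell)$ such that $\|\mcS(t)v\|\le L/4$ whenever $t\ge\Delta$ and $\|v\|_1\le\ell$. For $s=0,1,\dots$ put
\[
z_{L,s}=\mcS\diamond\big(H\,\one_{\me_j}\one_{\{|u_j|\le L\}}\one_{[s\Delta,(s+2)\Delta]\cap[0,\theta)}\big).
\]
Lemma \ref{lem:conv} with $p=8$, together with $|h_j|^6\le C(1+|u_j|)^9$, gives
\[
\sum_{L,s}\PP\big(\sup|z_{L,s}|>L/8\big)\le C\,\EE\int_0^\theta\!\!\int_0^1|h_j|^8\sum_{L\ge|u_j|\vee1}L^{-9}\,dx\,dt\le C\,\EE\int_0^\theta\|H\|_2^2\,dt<\infty .
\]
So a.s.\ $|z_{L,s}|\le L/8$ for all large $L$ and all $s$.

Suppose that $u_j$ is unbounded on $[0,\theta)$. Let $t_1$ be the first time at which $\|u_j\|=L$. For large $L$ we have $t_1\ge\Delta$, so some $t_0=s\Delta$ lies in $[t_1-2\Delta,t_1-\Delta]$. Choose $C_0$ with $\sgn(u_j)F\le C_0L$ inside $\me_j$ up to time $t_1$. On $[t_0,t_1]\times[0,1]$, Lemma \ref{lem:max} yields
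\[
|u_j-z_{L,s}|(t)\le\mcS(t-t_0)|X(t_0)|+L/4+C_0L(t-t_0).
\]
Here we used that $|u_j-z_{L,s}|\le\ell+L/8\le L/4$ at the endpoints, and that $u_j$ has the sign of $u_j-z_{L,s}$ where the latter exceeds $L/4$ in modulus. At $t=t_1$ we get $L\le\frac58L+2C_0L\Delta$, which is false for large $L$.
\end{proof}

\begin{rem}
Three questions are not settled here. If $a_j$ or $g_i$ oscillate so that $q^-<q^+$, we do not decide \eqref{eq:P} for $q^-\le q<q^+$. For a fixed bounded initial value, we do not decide whether the moment of order exactly $q^*$ is finite. Finally, Theorem \ref{theo:nec} concerns moments, and we make no claim about explosion outside the range of Theorem \ref{theo:ex}.
\end{rem}

\appendix

\section{Proof of Proposition \ref{prop:kernel}}\label{app:kernel}

For $v\in\mcV$ we have $v^\pm\in\mcV$ and $\mathfrak a(v^+,v^-)=0$. By the Beurling--Deny criterion \cite[Ch.~2]{Ou05}, $\mcS$ is positive. Since $\mcA1=0$, we have $\mcS(t)1=1$. By \eqref{eq:Astar} the function $\mcA^*1$ is bounded, so for $v\ge0$
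\[
\frac d{dt}\langle\mcS(t)v,1\rangle=\langle\mcS(t)v,\mcA^*1\rangle\le C\langle\mcS(t)v,1\rangle .
\]
Thus $\mcS(t)$ is bounded on $\mcE_1$, uniformly for $t\le1$.

By analyticity and the ellipticity of $\mathfrak a$, the map $t\mapsto\mcS(t)\in\mathcal L(\mcE_2,\mcV)$ is continuous, with norm at most $Ct^{-1/2}$ for $t\le1$. The inequality $\|v\|^2\le C\|v\|_2\|v\|_{\mcV}$ then gives $\|\mcS(t)v\|\le Ct^{-1/4}\|v\|_2$. The same holds for $\mcS^*$. Hence
\[
\mcS(t/2)v(x)=\langle v,e_x\rangle,\qquad\mcS^*(t/2)v(y)=\langle v,e_y^*\rangle,
\]
with $e_x,e_y^*\in\mcE_2$ of norm at most $Ct^{-1/4}$. These vectors depend continuously on $x$ and $y$, because $\mcV$ embeds into $C^{1/2}(\mG)$. The kernel of $\mcS(t)$ is $\pi_t(x,y)=\langle e_x,e_y^*\rangle$, and $\pi_t(x,\cdot)=\mcS^*(t/2)e_x\in\mcD$. This proves everything except the last estimate.

Given $\delta$, cover $\mG$ by finitely many balls of radius $\delta/4$. For each ball choose an edgewise smooth $\chi\in\mcD$, $\chi\ge0$, that vanishes on the ball and equals $1$ outside the concentric ball of radius $\delta/2$. For $x$ in the smaller ball,
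\[
\int_{\dist(x,y)>\delta}\pi_t(x,y)\,\nu(dy)\le\mcS(t)\chi(x)=\int_0^t\mcS(s)\mcA\chi(x)\,ds\le t\,\|\mcA\chi\|.\qquad\qed
\]

\section{Proof of Lemma \ref{lem:kato}}\label{app:kato}

Let $V_\ve=\mcS(\ve)V$. By \eqref{eq:weak} with the test function $\pi_\ve(x,\cdot)$,
\[
dV_\ve(x)=\big(\mcA V_\ve+\mcS(\ve)F\big)(x)\,dt+\langle\pi_\ve(x,\cdot)H,d\mcW\rangle .
\]
For $v\in\mcD$ we have $\Phi(v)\in\mcD$ and, by \eqref{eq:A}, $\Phi'(v)\mcA v\le\mcA\Phi(v)$, with equality in the vertices. Apply It\^o's formula to $\Phi(V_\ve(x))$ and integrate against $\psi\,d\nu$, using the stochastic Fubini theorem. This gives
\begin{align*}
d\langle\Phi(V_\ve),\psi\rangle\le{}&\big(\langle\Phi(V_\ve),\mcA^*\psi\rangle+\langle\Phi'(V_\ve)\mcS(\ve)F,\psi\rangle+\tfrac12\langle I_\ve,\psi\rangle\big)dt\\
&+\big\langle H\,\mcS^*(\ve)[\psi\,\Phi'(V_\ve)],d\mcW\big\rangle,
\end{align*}
where
\[
I_\ve(t,x)=\Phi''(V_\ve(t,x))\int\pi_\ve(x,y)^2H(t,y)^2\,\nu(dy).
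\]

Fix $T$ and a path. Since $V\in C([0,T];\mcB)$, we have $V_\ve\to V$ uniformly on $[0,T]\times\mG$. Moreover, there is $\delta>0$ with $|V(t,x)-V(t,y)|\le\frac12$ for $\dist(x,y)\le\delta$. If $\ve$ is small and $\Phi''(V_\ve(t,x))\ne0$, then $|V(t,x)|\le\frac54$. So $H(t,y)=0$ for $\dist(x,y)\le\delta$, and Proposition \ref{prop:kernel} gives
\[
0\le I_\ve\le C\ve^{-1/2}\,C_\delta\,\ve\longrightarrow0 .
\]
The other time integrals converge pathwise, because $\mcS$ is strongly continuous on $\mcE_2$. The stochastic integrand converges to $H\psi\,\Phi'(V)$ in $L^2(\Omega\times(0,T);\mcE_2)$ by bounded convergence. So along a subsequence the stochastic integrals converge uniformly on $[0,T]$, almost surely. Passing to the limit proves the lemma.\qed

\end{document}
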